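\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}
\title{On Kun's example and Gardner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kun found two intervals that are equidecomposable by four isometries of the line, but not with measurable pieces, even if the whole amenable group generated by these isometries may be used. We give a short, self-contained proof. A measurable equidecomposition and its mirror image would together rearrange a circle by powers of an irrational rotation with mean exponent $1/2$. Such a mean is always an integer.
\end{abstract}

\section{Introduction}

Given sets $A,B\subseteq\mathbb{R}^n$ and a set of isometries $\Gamma$, a $\Gamma$-{\it equidecomposition} of $A$ and $B$ consists of a finite partition $A_1,\dots,A_k$ of $A$ and elements $\gamma_1,\dots,\gamma_k\in\Gamma$ such that $\gamma_1A_1,\dots,\gamma_kA_k$ is a partition of $B$. We call it {\it measurable} if every $A_i$ is Lebesgue measurable, and we write $\langle\Gamma\rangle$ for the group generated by $\Gamma$. The Banach--Tarski paradox shows that measurability cannot be expected in general; see \cite{TW} for background. Gardner proposed that amenability is enough.

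\begin{conj} \cite{G}
If two bounded measurable subsets of $\mathbb{R}^n$ have a $\Gamma$-equidecomposition and $\langle\Gamma\rangle$ is amenable, then they have a measurable equidecomposition by some isometries of $\mathbb{R}^n$.
\end{conj}

An example of Laczkovich \cite{L} shows that $\Gamma$ itself may be too small to provide these isometries. Cie\'sla and Sabok \cite{CS} proved that the acting group suffices for suitably equidistributed sets in free probability measure preserving actions of finitely generated abelian groups, and asked about amenable groups. Kun answered their question by the following theorem, of which we give a new proof.

\begin{theorem}[Kun \cite{K}]\label{main}
Let $\alpha\in(0,1)$ be irrational, let $I=[0,1]$ and $J=[\alpha,1+\alpha]$, and let
$$\Gamma=\{x\mapsto x,\ \ x\mapsto x+2\alpha,\ \ x\mapsto 2-x,\ \ x\mapsto 2\alpha-x\}.$$
Then $I$ and $J$ have a $\Gamma$-equidecomposition, and none of their $\langle\Gamma\rangle$-equidecompositions is measurable.
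\end{theorem}

Since $J=I+\alpha$, the conjecture itself is not contradicted. The first assertion is essentially due to Laczkovich \cite{L}, and we include a proof. For the second, Kun bounds the distance by which a group element moves the vertices of Laczkovich's graph, uncrosses a measurable matching in infinitely many rounds, passes to the limit by the Borel--Cantelli lemma, and then applies Laczkovich's theorem that this graph has no measurable perfect matching. Bowen, Kun and Sabok \cite{BKS} later treated actions of the infinite dihedral group by a flow argument, which is the closest earlier work to ours. They turn a measurable equidecomposition into a bounded integer flow on a Schreier graph and arrive at a measurable invariant choice of an end, which ergodicity rules out.

Our proof of the second assertion works directly with the pieces and uses no graphs, matchings or ends. On the circle $\mathbb{R}/2\mathbb{Z}$, each of $I$ and $J$ is complemented by its mirror image, as in the figure. Adding the mirror images of the pieces therefore gives a rearrangement of the whole circle by powers of one rotation, and the contradiction comes from a single integral.

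\begin{center}
\begin{tikzpicture}
\draw[gray] (0,0) circle (1.2);
\draw[ultra thick] (1.2,0) arc (0:180:1.2);
\draw[dashed] (-1.2,0) -- (1.2,0);
\node[right] at (1.2,0) {$0$};
\node[left] at (-1.2,0) {$1$};
\node at (90:1.5) {$I$};
\node at (270:1.5) {$-I$};
\begin{scope}[xshift=5.5cm]
\draw[gray] (0,0) circle (1.2);
\draw[ultra thick] (35:1.2) arc (35:215:1.2);
\draw[dashed] (35:1.2) -- (215:1.2);
\node[right] at (35:1.25) {$\alpha$};
\node[left] at (215:1.25) {$1+\alpha$};
\node at (125:1.5) {$J$};
\node at (305:1.75) {$2\alpha-J$};
\end{scope}
\end{tikzpicture}
\end{center}

Lemma~\ref{mean}, which evaluates this integral, is not new. It is a special case of the integrality of the index map on full groups; see Giordano, Putnam and Skau \cite{GPS} for the topological version and Le Ma\^itre \cite{LM} for the measurable one. We prove it by the tower count familiar from Kac's return time formula and from the average theorem for juggling sequences \cite{BEGW}. The counting function can be read as an integer flow, as in \cite{BKS}, and the use of an ergodic rotation goes back to \cite{L}. Our contribution is the reflection step that reduces the theorem to this lemma.

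\section{The proof}

We first construct a $\Gamma$-equidecomposition. Write $\|t\|\in I$ for the distance from $t\in\mathbb{R}$ to the nearest even integer, so that $\|s\|=\|t\|$ exactly when $s\equiv\pm t\pmod 2$. Form a graph on $I$ by joining $\|t\|$ to $\|t+\alpha\|$ for every real $t$, discarding loops. The only possible neighbours of $x\in I$ are
$$\|x-\alpha\|\in\{x-\alpha,\ \alpha-x\}\quad\text{and}\quad \|x+\alpha\|\in\{x+\alpha,\ 2-x-\alpha\}.$$
The component of $x$ contains $\|x+n\alpha\|$ for every $n\in\mathbb{Z}$, so it is infinite, as $\alpha$ is irrational. Hence every component is a one-way or two-way infinite path, and has a perfect matching. Choose one in each component, and let $M(x)$ be the partner of $x$. Then $x\mapsto M(x)+\alpha$ is a bijection from $I$ to $J$, and its value at $x$ is one of $x$, $2\alpha-x$, $x+2\alpha$ and $2-x$. Sorting the points of $I$ by the first formula that applies gives a $\Gamma$-equidecomposition.

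For the second assertion we work on the circle $\mathbb{T}=\mathbb{R}/2\mathbb{Z}$, with Lebesgue measure $\lambda$ normalized so that $\lambda(\mathbb{T})=1$. Finitely many measurable sets {\it tile} $\mathbb{T}$ if their indicator functions add up to $1$ almost everywhere.

\begin{lemma}\label{mean}
Let $n_1,\dots,n_r$ be integers. If the sets $E_1,\dots,E_r$ tile $\mathbb{T}$, and so do their translates $E_i+2\alpha n_i$, then $\sum_i n_i\lambda(E_i)$ is an integer.
\end{lemma}

\begin{proof}
Adding $1$ to every $n_i$ rotates the second tiling and adds $1$ to the sum, so we may assume that every $n_i$ is positive. The integer-valued function
$$h=\sum_{i=1}^r\ \sum_{j=0}^{n_i-1}\mathbf{1}_{E_i+2\alpha j}$$
has integral $\sum_i n_i\lambda(E_i)$. By telescoping, for almost every $x$,
$$h(x-2\alpha)-h(x)=\sum_{i=1}^r\mathbf{1}_{E_i+2\alpha n_i}(x)-\sum_{i=1}^r\mathbf{1}_{E_i}(x)=0.$$
Thus the Fourier coefficients of $h$ satisfy $(e^{-2\pi\mathrm{i}m\alpha}-1)\hat h(m)=0$, and so they vanish for $m\neq0$. Hence $h$ is almost everywhere equal to its integral, which must be an integer.
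\end{proof}

Now assume that the measurable sets $A_1,\dots,A_k$ partition $I$ and that the sets $B_i=\gamma_iA_i$ partition $J$, where $\gamma_i\in\langle\Gamma\rangle$. We can write
$$\gamma_i(x)=a_ix+2\alpha b_i+2c_i,\qquad a_i=\pm1,\quad b_i,c_i\in\mathbb{Z},$$
because the maps of this form constitute a group containing $\Gamma$. View all these sets in $\mathbb{T}$, and put $E_i=a_iA_i$. The $2k$ sets $E_i$ and $-E_i$ are the sets $\pm A_i$, so they tile $[0,1]\cup[-1,0]=\mathbb{T}$. Their translates
$$E_i+2\alpha b_i=B_i\qquad\text{and}\qquad -E_i+2\alpha(1-b_i)=2\alpha-B_i$$
tile $[\alpha,\alpha+1]\cup[\alpha-1,\alpha]=\mathbb{T}$. By Lemma~\ref{mean},
$$\sum_{i=1}^k\bigl(b_i\lambda(E_i)+(1-b_i)\lambda(-E_i)\bigr)=\sum_{i=1}^k\lambda(A_i)=\lambda(I)=\frac12$$
is an integer. This contradiction proves Theorem~\ref{main}. \qed

\begin{thebibliography}{10}

\bibitem{BKS}
Matthew Bowen, G\'abor Kun and Marcin Sabok. ``The uniform Gardner conjecture and rounding Borel flows.'' arXiv:2212.03785 (2022).

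\bibitem{BEGW}
Joe Buhler, David Eisenbud, Ron Graham and Colin Wright. ``Juggling drops and descents.'' American Mathematical Monthly 101 (1994): 507--519.

\bibitem{CS}
Tomasz Cie\'sla and Marcin Sabok. ``Measurable Hall's theorem for actions of abelian groups.'' arXiv:1903.02987 (2019).

\bibitem{G}
R. J. Gardner. ``Measure theory and some problems in geometry.'' Atti Sem. Mat. Fis. Univ. Modena 39 (1991): 51--72.

\bibitem{GPS}
Thierry Giordano, Ian F. Putnam and Christian F. Skau. ``Full groups of Cantor minimal systems.'' Israel Journal of Mathematics 111 (1999): 285--320.

\bibitem{K}
G\'abor Kun. ``On Gardner's conjecture.'' arXiv:2103.11655 (2021).

\bibitem{L}
Mikl\'os Laczkovich. ``Closed sets without measurable matching.'' Proceedings of the American Mathematical Society 103 (1988): 894--896.

\bibitem{LM}
Fran\c{c}ois Le Ma\^itre. ``On a measurable analogue of small topological full groups.'' Advances in Mathematics 332 (2018): 235--286. arXiv:1608.07399.

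\bibitem{TW}
Grzegorz Tomkowicz and Stan Wagon. The Banach--Tarski Paradox. Second edition. Cambridge University Press, 2016.

\end{thebibliography}
\end{document}
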